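\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{ob}[theorem]{Observation}{\bfseries}{\itshape}

\title{The Complexity of $k$-Coloring Graphs without Odd Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We write $P_t$ and $C_t$ for the $t$-vertex path and cycle. A hole is an induced cycle on at least
five vertices, and an antihole is the complement of a hole. We prove that, for every fixed $k\ge 7$,
$k$-COLORING is NP-complete for $P_6$-free graphs that have no hole. As far as we know, no value of
$k$ was known for which the problem is hard even on graphs without odd holes. The theorem settles, for
all $k\ge 7$, the case of $(P_6,C_5)$-free graphs left open by Hell and Huang. For these $k$ it gives a
complete dichotomy for every finite set of forbidden paths and cycles that does not include the triangle.
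We also show that allowing any single odd hole or odd antihole in otherwise perfect graphs makes
$k$-COLORING NP-complete for all large $k$. The values $k=5,6$ remain open for $(P_6,C_5)$-free
graphs, and we prove that our type of construction cannot reach them.
\end{abstract}

\section{Introduction}

We study how far the tractability of coloring extends beyond perfect graphs when the number of colors
is fixed. Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} showed that perfect graphs can be colored
optimally in polynomial time. By the Strong Perfect Graph Theorem \cite{SPGT}, a graph is perfect if
and only if it has no odd hole and no odd antihole. It is natural to ask what happens when only the
odd holes are excluded.

Graphs without odd holes keep some good properties. Their chromatic number is bounded by a function of
their clique number \cite{SS}, they are 4-colorable when they contain no $K_4$ \cite{K4}, and their
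3-colorability can be tested in polynomial time (Lemma \ref{small} below). If all holes are excluded,
then a maximum weight independent set can be found in polynomial time \cite{ACPRT}. On the other hand,
Kr\'al' et al.\ \cite{KKTW} proved that computing the chromatic number is NP-hard for a class of graphs
without odd holes. Their graphs have no induced $P_5$, so Theorem \ref{known-p} below shows that their
reduction needs an unbounded number of colors. To the best of our knowledge, it has been open whether
$k$-colorability of graphs without odd holes can be decided in polynomial time for every fixed $k$.
We show that it cannot, unless P\,=\,NP.

All graphs are finite and simple. For a set $\mathcal F$ of graphs, a graph is \emph{$\mathcal F$-free}
if none of its induced subgraphs is isomorphic to a member of $\mathcal F$. We write $P_t$, $C_t$ and
$K_t$ for the path, the cycle and the complete graph on $t$ vertices, $\overline G$ for the complement
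of $G$, and $G[S]$ for the subgraph induced by $S$. In this paper a \emph{hole} is a cycle $C_\ell$
with $\ell\ge 5$ and an \emph{antihole} is a graph $\overline{C_\ell}$ with $\ell\ge5$. Both are
\emph{odd} if $\ell$ is odd. A graph \emph{has} a hole or an antihole if it contains one as an induced
subgraph. Thus $C_4$ is not counted as a hole. Two disjoint vertex sets are \emph{complete} to each
other if all edges between them are present. The problem $k$-COLORING asks whether the vertices of a
given graph can be colored with $k$ colors so that adjacent vertices differ. We denote the chromatic
number by $\chi$ and the clique number by $\omega$. A graph is \emph{perfect} if $\chi=\omega$ holds
for each of its induced subgraphs.

Our question is closely tied to the classification of $k$-COLORING for graphs with a forbidden path
and a forbidden cycle; see the survey \cite{Survey}. The following two algorithms work for any fixed
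number of colors.

\begin{theorem}[\cite{HKLSS,GPS}]\label{known-p}
For all fixed $k$ and $t$, $k$-COLORING is solvable in polynomial time for $P_5$-free graphs and for
$(P_t,C_4)$-free graphs.
\end{theorem}

Forbidding finitely many cycles and no path never helps.

\begin{theorem}[\cite{KL}]\label{girth}
For all fixed $k\ge3$ and $g\ge 3$, $k$-COLORING is NP-complete for graphs with no cycle of length
less than $g$.
\end{theorem}

Huang \cite{Huang} proved that 5-COLORING is NP-complete for $P_6$-free graphs and that 4-COLORING is
NP-complete for $P_7$-free graphs. Hell and Huang then showed that a cycle can be forbidden as well.

\begin{theorem}[\cite{HH}]\label{known-np}
$k$-COLORING is NP-complete for $(P_7,C_5)$-free graphs when $k\ge4$, and for $(P_6,C_\ell)$-free
graphs when $k\ge5$ and $\ell\ge6$.
\end{theorem}

For $k\ge5$ and $\ell\ge4$, Theorems \ref{known-p} and \ref{known-np} determine the complexity of
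$k$-COLORING for $(P_t,C_\ell)$-free graphs with one exception, namely $(P_6,C_5)$-free graphs. These
graphs have no odd hole, whereas the instances built in \cite{Huang} depend on induced copies of $C_5$
or $C_7$. For $(P_6,C_5)$-free graphs, Chudnovsky et al.\ \cite{CMSZ} gave a polynomial time algorithm
for 4-COLORING. Huang, Johnson and Paulusma \cite{HJP} showed that the \emph{list} version of this
problem is NP-complete. The latter result does not carry over to ordinary coloring, since list coloring
is hard already for bipartite graphs.

In Section 2 we prove that $k$-COLORING is NP-complete for $(P_6,C_5)$-free graphs whenever $k\ge7$,
even if $C_6$ is forbidden too. The starting point is the key idea of \cite{Huang}. There, the
variable part and the clause part of the instance are made complete to each other. This forces them to
use disjoint sets of colors and destroys long induced paths. Each clause is represented by a critical
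graph with three independent vertices, one of which must take a color from the variable part. We treat
the two parts symmetrically, so that the variables are also represented by an arbitrary critical graph,
and we allow more than two parts. The construction then creates no hole and no antihole that is not
already present in a gadget. It remains to find gadgets that have no holes.

In Section 3 we show that this construction cannot give hardness for graphs without odd holes with
fewer than seven colors. Section 4 discusses the cases that are left.

\section{The NP-completeness Results}

Our two main results are as follows.

\begin{theorem}\label{main1}
For every fixed $k\ge7$, $k$-COLORING is NP-complete for $(P_6,C_5,C_6)$-free graphs. This remains true
if all antiholes on at least eight vertices are forbidden as well.
\end{theorem}

A $(P_6,C_5,C_6)$-free graph has no hole at all, because every longer cycle contains an induced $P_6$.
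So the only obstruction to perfection in Theorem \ref{main1} is $\overline{C_7}$. The second result
says that any other obstruction is also enough, possibly with more colors.

\begin{theorem}\label{main2}
Let $M$ be an odd hole or an odd antihole, and let $k\ge 3(\chi(M)-1)$. Then $k$-COLORING is
NP-complete for graphs in which every hole and every antihole is isomorphic to $M$.
\end{theorem}

Both theorems come from one construction. We first describe the forbidden graphs that it can handle.
Call a graph $F$ \emph{robust} if it has the following three properties.

\smallskip
(R1) $F$ is connected and has at least two vertices.

(R2) No two nonadjacent vertices of $F$ have the same neighborhood.

(R3) For every independent set $I$ of $F$, including $I=\emptyset$, the complement of $F-I$ is
connected.
\smallskip

\noindent By (R1) and (R3), a robust graph has no vertex adjacent to all other vertices. In particular,
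it is not complete.

\begin{lemma}\label{robust}
Every hole, every antihole, and every path on at least six vertices is robust.
\end{lemma}
\begin{proof}
Properties (R1) and (R2) are immediate, so we check (R3). Let $I$ be an independent set of $F$.

Suppose that $F=\overline{C_\ell}$. Then $I$ is a clique of $C_\ell$, so it is empty, a single vertex,
or two consecutive vertices. The complement of $F-I$ is therefore a cycle or a path, and it is
connected.

Now let $F$ be a hole or a path on at least six vertices. If $F$ is a hole and $I=\emptyset$, then the
complement of $F-I$ is an antihole, which is connected. In all other cases $F-I$ is a disjoint union of
paths. If its complement were disconnected, then $F-I$ would split into two nonempty sets complete to
each other, and so it would be $P_2$ or $P_3$. But deleting two or three consecutive vertices from $F$
always leaves an edge. This contradicts the independence of $I$. \qed
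\end{proof}

Let $Z,W_1,\dots,W_q$ be pairwise disjoint sets with every $W_i$ nonempty. For $1\le i\le q$, let $S_i$
be a graph on $W_i\cup Z$ in which $Z$ is independent. The \emph{composition} of $S_1,\dots,S_q$ is
obtained from the union of these graphs by making $W_i$ complete to $W_j$ for all $i\ne j$. We call
$S_1,\dots,S_q$ the \emph{sides} of the composition. Each side is an induced subgraph of it.

\begin{lemma}\label{iff}
The composition $G$ of $S_1,\dots,S_q$ is $k$-colorable if and only if there are positive integers
$k_1,\dots,k_q$ with sum $k$, and a partition of $Z$ into possibly empty sets $Z_1,\dots,Z_q$, such
that $S_i[W_i\cup Z_i]$ is $k_i$-colorable for every $i$.
\end{lemma}
\begin{proof}
If such numbers and sets exist, color the graphs $S_i[W_i\cup Z_i]$ with pairwise disjoint sets of
colors. These graphs are induced subgraphs of $G$ and their vertex sets partition $V(G)$. Hence we
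obtain a $k$-coloring of $G$.

Conversely, take a $k$-coloring of $G$. No color appears on two of the sets $W_i$. We can therefore
partition the $k$ colors into sets $A_1,\dots,A_q$ such that all colors on $W_i$ lie in $A_i$. Put
$k_i=|A_i|$, and let $Z_i$ consist of the vertices of $Z$ whose color lies in $A_i$. \qed
\end{proof}

\begin{lemma}\label{free}
Let $F$ be robust. If every side is $F$-free, then the composition is $F$-free.
\end{lemma}
\begin{proof}
Suppose that $F$ is an induced subgraph of the composition. The set $I=V(F)\cap Z$ is independent, so
by (R3) the complement of $F-I$ is connected. The complement of the composition has no edge between
different sets $W_i$. Hence $V(F)\setminus I$ lies in a single $W_i$, and $F$ is an induced subgraph of
$S_i$. \qed
\end{proof}

The sides will be assembled from gadgets. An \emph{$(r,t)$-gadget} is a graph $H$ together with $t$
pairwise nonadjacent vertices, its \emph{terminals}, such that $H$ is not $r$-colorable but $H-c$ is
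$r$-colorable for each terminal $c$. The nice critical graphs of \cite{Huang} are gadgets with three
terminals.

Let $M$ be an $(r,2)$-gadget with terminals $p$ and $p'$, and let $A$ and $B$ be disjoint, possibly
empty, sets of new vertices. Define $M(A,B)$ as follows. Delete $p$ and $p'$, and add $A\cup B$ as an
independent set. Give each vertex of $A$ the neighborhood of $p$, and each vertex of $B$ the
neighborhood of $p'$.

\begin{lemma}\label{blowup}
The graph $M(A,B)$ is $r$-colorable if and only if $A=\emptyset$ or $B=\emptyset$. If $F$ is robust and
$M$ is $F$-free, then $M(A,B)$ is $F$-free.
\end{lemma}
\begin{proof}
If $A$ and $B$ are both nonempty, then $M(A,B)$ contains $M$ and is not $r$-colorable. If $B$ is empty,
take an $r$-coloring of $M-p'$ and give every vertex of $A$ the color of $p$. The case $A=\emptyset$ is
symmetric.

By (R2), an induced copy of $F$ in $M(A,B)$ contains at most one vertex of $A$ and at most one vertex
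of $B$. It is therefore isomorphic to an induced subgraph of $M$. \qed
\end{proof}

\begin{theorem}\label{general}
Let $\mathcal F$ be a set of robust graphs, and suppose that there is an $\mathcal F$-free
$(r,2)$-gadget $M$, where $r\ge1$.
\begin{enumerate}
\item[(a)] If there is an $\mathcal F$-free $(s,3)$-gadget $H$, where $s\ge 1$, then $k$-COLORING is
NP-complete for $\mathcal F$-free graphs for every $k\ge r+s$.
\item[(b)] In any case, $k$-COLORING is NP-complete for $\mathcal F$-free graphs for every $k\ge 3r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Membership in NP is clear. Adding a vertex adjacent to all other vertices raises the chromatic number
by one. It creates no member of $\mathcal F$, since a robust graph has no such vertex. So it suffices
to prove hardness for $k=r+s$ in (a) and for $k=3r$ in (b). Both reductions start from a 3-SAT instance
$\Phi$ in which each clause has three literals, and both clearly take polynomial time.

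\medskip\noindent\emph{Proof of (a).} We define a graph $G$ as follows.

\smallskip
$\bullet$ Let $Z$ contain one vertex for each occurrence of a literal in a clause. For a variable $x$,
let $Z_x$ and $Z_{\bar x}$ be the sets of occurrences of $x$ and of $\bar x$.

$\bullet$ The \emph{variable side} $S_1$ is the disjoint union of a $K_r$ and of the graphs
$M(Z_x,Z_{\bar x})$, one for each variable $x$.

$\bullet$ The \emph{clause side} $S_2$ is the disjoint union of a $K_s$ and of one copy of $H$ for each
clause. The terminals of this copy are the three vertices of $Z$ that belong to the clause.

$\bullet$ Put $W_i=V(S_i)\setminus Z$, and let $G$ be the composition of $S_1$ and $S_2$.
\smallskip

\noindent Members of $\mathcal F$ are connected and not complete. Hence both sides are
$\mathcal F$-free, by Lemma \ref{blowup} and the choice of $H$. By Lemma \ref{free}, $G$ is
$\mathcal F$-free.

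Because $W_1$ contains a $K_r$ and $W_2$ contains a $K_s$, the only numbers that can occur in Lemma
\ref{iff} for $k=r+s$ are $k_1=r$ and $k_2=s$. Consider a partition $(Z_1,Z_2)$ of $Z$. By Lemma
\ref{blowup}, $S_1[W_1\cup Z_1]$ is $r$-colorable if and only if the following holds.

\smallskip
(P1) For no variable $x$ does $Z_1$ meet both $Z_x$ and $Z_{\bar x}$.
\smallskip

\noindent By the definition of a gadget, $S_2[W_2\cup Z_2]$ is $s$-colorable if and only if no copy of
$H$ has all its terminals in $Z_2$. That is the following condition.

\smallskip
(P2) $Z_1$ contains an occurrence from every clause.
\smallskip

\noindent If $\Phi$ has a satisfying assignment, then the occurrences of true literals form a set $Z_1$
with (P1) and (P2). Conversely, if $Z_1$ has both properties, then by (P1) some assignment makes all
literals occurring in $Z_1$ true. By (P2) this assignment satisfies $\Phi$. Thus $G$ is
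$(r+s)$-colorable if and only if $\Phi$ is satisfiable.

\medskip\noindent\emph{Proof of (b).} We first modify $\Phi$. Replace each variable $x$ by three
variables $x^1,x^2,x^3$, and say that $x^i$ has \emph{class} $i$. In each clause, let the $i$-th literal
use the variable of class $i$. For each $x$, add the clauses
\[
\overline{x^1}\vee x^2,\qquad \overline{x^2}\vee x^3,\qquad \overline{x^3}\vee x^1,
\]
which force $x^1,x^2,x^3$ to be equal. The new instance $\Phi'$ is satisfiable if and only if $\Phi$
is, and each of its clauses has at most one literal of each class. We define a graph $G$ as follows.

\smallskip
$\bullet$ Let $Z$ contain one vertex for each clause of $\Phi'$. For a variable $y$ of $\Phi'$, let
$Z_y$ and $Z_{\bar y}$ be the sets of clauses containing $y$ and $\bar y$.

$\bullet$ For $i=1,2,3$, the side $S_i$ is the disjoint union of the following graphs: a $K_r$; the
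graph $M(Z_y,Z_{\bar y})$ for each variable $y$ of class $i$; and, for each $z\in Z$ with no literal of
class $i$, a $K_{r+1}$ consisting of $z$ and $r$ new vertices.

$\bullet$ Put $W_i=V(S_i)\setminus Z$, and let $G$ be the composition of $S_1,S_2,S_3$.
\smallskip

\noindent Each vertex of $Z$ lies in exactly one of the graphs that make up $S_i$, so the sides are well
defined. As in (a), Lemmas \ref{blowup} and \ref{free} show that $G$ is $\mathcal F$-free. For $k=3r$,
the only numbers that can occur in Lemma \ref{iff} are $k_1=k_2=k_3=r$.

By Lemma \ref{blowup}, $S_i[W_i\cup Z_i]$ is $r$-colorable if and only if every clause in $Z_i$ has a
literal of class $i$ and no two of these literals are negations of each other. Variables of different
classes are distinct. So by Lemma \ref{iff}, $G$ is $3r$-colorable if and only if one can select a
literal from every clause of $\Phi'$ without selecting both a variable and its negation. This is the
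case exactly when $\Phi'$ is satisfiable. \qed
\end{proof}

Huang's reduction for $P_6$-free graphs is essentially part (a) with $M=C_5$. To avoid holes, we take
$M=\overline{C_7}$ and the following clause gadget $H$. It has the ten vertices
\[
a,\ a_1,a_2,a_3,\qquad b_1,b_2,b_3,\qquad c_1,c_2,c_3,
\]
and exactly the following edges.

\smallskip
$\bullet$ The sets $\{a,a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ are cliques.

$\bullet$ The vertex $a_i$ is adjacent to $b_j$ whenever $i\neq j$.

$\bullet$ The vertex $c_i$ is adjacent to $a$, $a_i$, $b_1$, $b_2$ and $b_3$.
\smallskip

\noindent We claim no novelty for the graph $H$ itself. It is $(P_5,C_5)$-free, and the minimal
non-4-colorable graphs of that class were determined by Ho\`ang et al.\ \cite{HMRSV}. We verify
directly the properties that we need.

\begin{lemma}\label{gadget}
The graph $H$ is a $(4,3)$-gadget with terminals $c_1,c_2,c_3$. It is $P_6$-free, it has no hole, and
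each of its antiholes has six or seven vertices.
\end{lemma}
\begin{proof}
The terminals are pairwise nonadjacent. Suppose that $H$ has a 4-coloring. We may assume that $a$ has
color 4 and that $a_i$ has color $i$ for each $i$. The triangle $b_1b_2b_3$ misses exactly one color
$f$, and all three terminals must have color $f$. Since $c_1$ is adjacent to $a$, we have $f\ne4$. But
then $c_f$ and its neighbor $a_f$ have the same color, a contradiction.

Now let $\{i,j,l\}=\{1,2,3\}$. The four sets
\[
\{a,b_i\},\qquad \{a_j,b_j\},\qquad \{a_l,b_l\},\qquad \{a_i,c_j,c_l\}
\]
are independent and cover $H-c_i$. So $H-c_i$ is 4-colorable, and $H$ is a $(4,3)$-gadget.

For the remaining claims we use $\overline H$. Its edges are
\[
ab_i \ \text{ and }\ a_ib_i \quad (1\le i\le 3),\qquad\quad a_ic_j\ \text{ and }\ c_ic_j\quad (i\ne j).
\]
Let $D$ be the subgraph of $\overline H$ induced by the clique $\{c_1,c_2,c_3\}$ and the independent set
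$\{a_1,a_2,a_3\}$. A graph that splits into a clique and an independent set has no induced cycle of
length at least four. So every such cycle of $\overline H$ contains $a$ or some $b_j$. In $\overline H$,
the neighbors of $b_j$ are $a$ and $a_j$, and the neighbors of $a$ are $b_1,b_2,b_3$. Hence the cycle
consists of a path $a_jb_jab_la_l$ together with an induced path of $D$ from $a_j$ to $a_l$. The latter
path has two or three edges: $a_j$ and $a_l$ are nonadjacent, and an induced path contains at most two
vertices of the clique $\{c_1,c_2,c_3\}$, which must be consecutive. The cycle therefore has length six
or seven. This proves the claim about antiholes. As $C_5$ is its own complement, it also shows that
$H$ is $C_5$-free.

Finally, every triangle of $\overline H$ lies in $D$ and contains at least two terminals. So $H$ does
not have two disjoint independent sets of size three. The path $P_6$ and every cycle $C_\ell$ with
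$\ell\ge6$ have two such sets, so none of them is an induced subgraph of $H$. \qed
\end{proof}

\noindent\emph{Proof of Theorems \ref{main1} and \ref{main2}.}
Let $M$ be an odd hole or an odd antihole. Deleting any vertex of $M$ lowers its chromatic number.
Indeed, an odd hole becomes a path. The graph $\overline{C_{2j+1}}$ has chromatic number $j+1$, and
after a deletion it is covered by $j$ nonadjacent pairs. So $M$, with any two nonadjacent vertices as
terminals, is a $(\chi(M)-1,2)$-gadget. Moreover, every proper induced subgraph of $M$ is a disjoint
union of paths or the complement of one. Such a graph has no hole and no antihole.

For Theorem \ref{main2}, let $\mathcal F$ consist of all holes and antiholes that are not isomorphic to
$M$. These graphs are robust by Lemma \ref{robust}, and $M$ is $\mathcal F$-free. Now apply Theorem
\ref{general}(b).

For Theorem \ref{main1}, let $\mathcal F$ consist of $P_6$, all holes, and all antiholes on at least
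eight vertices. Again these graphs are robust. The $(3,2)$-gadget $\overline{C_7}$ is
$\mathcal F$-free; it contains no induced $P_6$ because it has no independent set of size three. By
Lemma \ref{gadget}, $H$ is an $\mathcal F$-free $(4,3)$-gadget. Theorem \ref{general}(a) gives
NP-completeness for every $k\ge 3+4$. \qed

\medskip
We close the section with two dichotomies. The first completes the classification for forbidden paths
and cycles when $k\ge7$ and triangles are allowed.

\begin{corollary}\label{cor1}
Let $k\ge7$, and let $\mathcal F$ be a finite set of paths and cycles with $C_3\notin\mathcal F$. If
$\mathcal F$ contains a path on at most five vertices, or contains both $C_4$ and some path, then
$k$-COLORING is solvable in polynomial time for $\mathcal F$-free graphs. Otherwise it is NP-complete.
\end{corollary}
\begin{proof}
The polynomial cases are given by Theorem \ref{known-p}. If $\mathcal F$ contains no path, apply Theorem
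\ref{girth}. In the remaining case, all paths in $\mathcal F$ have at least six vertices and all cycles
in $\mathcal F$ have at least five. Then every $(P_6,C_5,C_6)$-free graph is $\mathcal F$-free, and
Theorem \ref{main1} applies. \qed
\end{proof}

The second shows that, when the forbidden graphs are robust, perfection is the only reason for
$k$-COLORING to be tractable for all $k$. By Lemma \ref{robust}, it covers every set of holes,
antiholes and paths on at least six vertices.

\begin{corollary}\label{cor2}
Let $\mathcal F$ be a set of robust graphs. If all $\mathcal F$-free graphs are perfect, then they can
be colored optimally in polynomial time. Otherwise $k$-COLORING is NP-complete for $\mathcal F$-free
graphs for all sufficiently large $k$.
\end{corollary}
\begin{proof}
The first statement is the theorem of \cite{GLS}. For the second, let $M$ be an $\mathcal F$-free graph
with $\chi(M)>\omega(M)$ and with as few vertices as possible. For every vertex $v$ we have
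$\chi(M-v)=\omega(M-v)\le\omega(M)<\chi(M)$. Since $M$ is not complete, it has two nonadjacent
vertices, and with these as terminals it is a $(\chi(M)-1,2)$-gadget. Apply Theorem \ref{general}(b).
\qed
\end{proof}

\section{The Polynomial Result}

One may hope to lower the bound $k\ge7$ in Theorem \ref{main1} by finding better gadgets. We show that
this is impossible, even if we only wish to avoid odd holes. The reason is that such graphs have very
few obstructions to being colored with at most three colors. The following lemma is well known.

\begin{lemma}\label{small}
Let $G$ be a graph with no odd hole. For $r\in\{1,2\}$, $G$ is $r$-colorable if and only if it is
$K_{r+1}$-free. It is $3$-colorable if and only if it is $(K_4,\overline{C_7})$-free.
\end{lemma}
\begin{proof}
The conditions are clearly necessary, and the case $r=1$ is trivial. A shortest odd cycle is induced,
so in $G$ it is a triangle. This gives the case $r=2$. Suppose that $G$ is $(K_4,\overline{C_7})$-free.
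The antihole $\overline{C_5}$ is an odd hole, and every odd antihole on at least nine vertices contains
$K_4$. So $G$ has no odd antihole. By the Strong Perfect Graph Theorem \cite{SPGT}, $G$ is perfect, and
hence $\chi(G)=\omega(G)\le3$. \qed
\end{proof}

\begin{ob}\label{obs}
Among graphs with no odd hole, there is no $(r,2)$-gadget with $1\le r\le2$ and no $(s,3)$-gadget with
$1\le s\le 3$.
\end{ob}
\begin{proof}
Such a gadget would contain one of the obstructions in Lemma \ref{small}. That obstruction would contain
every terminal, since deleting a terminal makes the gadget colorable. But a complete graph has no two
nonadjacent vertices, and $\overline{C_7}$ has no three pairwise nonadjacent vertices. \qed
\end{proof}

So the two gadgets used for Theorem \ref{main1} are optimal. In fact no choice of sides, however they
are built, can be the first source of hardness below seven colors. Say that a graph is \emph{composed}
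if it is given together with a partition $(Z,W_1,W_2)$ of its vertex set in which $Z$ is independent
and $W_1,W_2$ are nonempty and complete to each other. Every composition with at least two sides has
such a partition, obtained by merging all the sets $W_i$ with $i\ge2$.

\begin{theorem}\label{poly}
Let $\mathcal C$ be a class of graphs with no odd hole that is closed under taking induced subgraphs,
and let $k\le6$. If $j$-COLORING is solvable in polynomial time on $\mathcal C$ for every $j<k$, then
$k$-COLORING is solvable in polynomial time for the composed graphs in $\mathcal C$.
\end{theorem}
\begin{proof}
Let $G\in\mathcal C$ be composed. By Lemma \ref{iff}, it suffices to solve the following problem for
each pair of positive integers with $k_1+k_2=k$: decide whether $Z$ has a partition $(Z_1,Z_2)$ such
that $G[W_i\cup Z_i]$ is $k_i$-colorable for $i=1,2$. By symmetry we may assume that $k_1\le k_2$.
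There are two cases.

\smallskip
\textbf{Case 1.} $k_1\le2$. By Lemma \ref{small}, $G[W_1\cup Z_1]$ is $k_1$-colorable if and only if it
has no clique of size $k_1+1$. If $G[W_1]$ has such a clique, the answer is no. Otherwise, let $Z^*$ be
the set of vertices $z\in Z$ for which $G[W_1\cup\{z\}]$ has no such clique. A clique contains at most
one vertex of $Z$. Hence $G[W_1\cup Z_1]$ is $k_1$-colorable if and only if $Z_1\subseteq Z^*$. The
answer is therefore yes if and only if $G[W_2\cup(Z\setminus Z^*)]$ is $k_2$-colorable. This graph
belongs to $\mathcal C$ and $k_2<k$, so we can decide this in polynomial time.

\smallskip
\textbf{Case 2.} $k_1=k_2=3$. For $i=1,2$, list all induced copies of $K_4$ and $\overline{C_7}$ in
$G[W_i\cup Z]$. If one of them is disjoint from $Z$, the answer is no. Otherwise each copy contains one
or two vertices of $Z$, since $Z$ is independent. By Lemma \ref{small}, a partition is suitable if and
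only if, for $i=1,2$, no copy in $G[W_i\cup Z]$ has all of its $Z$-vertices in $Z_i$. With one Boolean
variable for each vertex of $Z$, this is an instance of 2-SAT of polynomial size. \qed
\end{proof}

For $(P_6,C_5)$-free graphs, 4-COLORING is solvable in polynomial time \cite{CMSZ}. So 5-COLORING is
solvable in polynomial time for composed $(P_6,C_5)$-free graphs. The same holds for 6-COLORING when
$W_1$ and $W_2$ each contain an edge, because then $k_1\ge2$ and the proof only needs $k_2\le4$. In
contrast, the hard instances of 7-COLORING in Section 2 are composed graphs in which $W_1$ and $W_2$ each
contain an edge. For this class of $(P_6,C_5)$-free graphs, the threshold is thus exactly seven colors.

\section{Concluding Remarks}

We have shown that $k$-COLORING is NP-complete for $P_6$-free graphs without holes for every $k\ge7$.
Hence, unless P\,=\,NP, excluding odd holes does not make the problem tractable for every fixed number
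of colors, and neither does excluding all holes.

The reduction is linear. For $k=7$, a formula with $n$ variables and $m$ clauses gives a graph with
$5n+10m+7$ vertices. By the Sparsification Lemma \cite{IPZ}, the Exponential Time Hypothesis therefore
rules out a $2^{o(N)}$ time algorithm for $N$-vertex $(P_6,C_5,C_6)$-free graphs, for each fixed
$k\ge7$.

Our results do not cover every number of colors. For $(P_6,C_5)$-free graphs the values $k=5$ and $k=6$
remain open. They are now the only open cases of $k$-COLORING $(P_t,C_\ell)$-free graphs with $k\ge5$
and $\ell\ge4$. Theorem \ref{poly} suggests that they are tractable.

\begin{conjecture}
For $k\in\{5,6\}$, $k$-COLORING is solvable in polynomial time for $(P_6,C_5)$-free graphs.
\end{conjecture}

For all graphs without odd holes, we do not know the complexity for $k\in\{4,5,6\}$. Lemma \ref{small}
gives these three problems a simple form. Such a graph is 4-colorable if and only if its vertices can be
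split into two triangle-free parts. For five and six colors, one or both of the parts are only required
to be $(K_4,\overline{C_7})$-free.

Finally, Corollary \ref{cor1} leaves out the triangle. Making two large sets complete to each other
creates triangles as soon as one of them contains an edge, so that case needs other methods. We refer
to \cite{JKMM} for recent progress on 4-COLORING $(P_t,C_3)$-free graphs.

\end{document}
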